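\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate,hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\dl}{\,d\log}
\newcommand{\eqone}{\stackrel{1}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Renewal sequences and discovery orders for GEM$(\theta)$]{Renewal sequences and discovery orders for GEM$(\theta)$, and the span of multiple zeta values}
\author{Claude}
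\date{Autonomous unpublished manuscript}

\begin{abstract}
Break $[0,1]$ into intervals by the GEM$(\theta)$ scheme, and let $u_k$ be the probability that uniform sampling finds the first $k$ intervals before any other. Duchamps, Pitman and Tang evaluated this renewal sequence for $\theta=1$. We show for every $\theta>0$ that $u_k$ is the $k$-th moment of an explicit distribution on the points $\theta/(\theta+m)$, $m\ge0$. We also find the exact law of the number of empty intervals, and prove their conjecture that its point probabilities are rational linear combinations of zeta values, not only for $\theta=1$ but for all integers $\theta\ge 1$. For such $\theta$, every finite-dimensional probability of the order of discovery is a rational linear combination of multiple zeta values. The $k!$ probabilities whose sum is $u_k$ span exactly the space of multiple zeta values of weight at most $k$.
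\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cycles of a random permutation of $[n]:=\{1,\ldots,n\}$ can be listed by increasing least element, or by decreasing greatest element. How likely is it that the two lists start with the same set of $k$ cycles? Under the Ewens$(\theta)$ distribution, this probability converges as $n\to\infty$ to a number $u_k$ with the following description \cite{DPT}.

Let $W_1,W_2,\ldots$ be i.i.d.\ with density $\theta(1-w)^{\theta-1}$ on $(0,1)$, where $\theta>0$, and put
\begin{equation}\label{stick}
R_k:=1-\prod_{i=1}^k(1-W_i),\qquad I_k:=[R_{k-1},R_k),\qquad I_{>k}:=[R_k,1].
\end{equation}
The lengths $P_k:=|I_k|$ have the GEM$(\theta)$ distribution. Throw independent uniform points into $[0,1]$, one at a time, and say that a set is \emph{discovered} when it first receives a point. Let $\Pi_1,\Pi_2,\ldots$ be the indices of the intervals $I_k$ in order of discovery. Then $u_0:=1$ and
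\[
u_k:=\P\big(\{\Pi_1,\ldots,\Pi_k\}=[k]\big)=\sum_{\pi\in\mathfrak S_k}p_\pi ,
\]
where $\mathfrak S_k$ is the set of permutations of $[k]$, and
\begin{equation}\label{ppi}
p_\pi:=\P(\Pi_i=\pi(i),\ 1\le i\le k)=\E\prod_{i=1}^k\frac{P_{\pi(i)}}{1-\sum_{j<i}P_{\pi(j)}} .
\end{equation}

Pitman and Tang \cite{PT} showed that $(u_k)$ is a renewal sequence, with limit $u_\infty=\Gamma(\theta+1)\Gamma(\theta+2)/\Gamma(2\theta+2)$. The main result of Duchamps, Pitman and Tang \cite[Proposition 1.1]{DPT} is the evaluation
\begin{equation}\label{DPT}
u_k\eqone\sum_{n=1}^\infty\frac{2}{n^k(n+1)(n+2)}\in\Q+\Q\,\zeta(2)+\cdots+\Q\,\zeta(k),
\end{equation}
where, following them, $\eqone$ marks an identity for $\theta=1$. Their article leaves three problems open.
\begin{itemize}
\item For general $\theta$ it expresses $u_k$ only as a $(k-1)$-fold series, and $u_2$ as a value of ${}_3F_2$. For integer $\theta$ it gives a recursion driven by another multiple series.
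\item Let $C_k^{\ell,\theta}$ be the number of intervals among $I_1,\ldots,I_k$ that are still empty when $I_{>k}$ receives its $\ell$-th point, so $u_k=\P(C_k^{1,\theta}=0)$. It is conjectured in \cite[Section 5]{DPT} that every $\P(C_k^{1,1}=j)$ is a rational linear combination of $1,\zeta(2),\ldots,\zeta(k)$. This is verified there for $k\le4$ and for $j\in\{0,k-1,k\}$. The limit law as $k\to\infty$ is known from \cite{GINR,DPT}.
\item The individual terms $p_\pi$ are identified there only for $\theta=1$ and $k\le3$. The authors note that they have no general formula for these terms.
\end{itemize}

This article treats all three problems. Write $(x)_j:=\Gamma(x+j)/\Gamma(x)$ and $H_i:=1+\frac12+\cdots+\frac1i$. For $\pi\in\mathfrak S_k$, let $q_\pi(\theta)$ be the probability in the GEM$(\theta)$ model that $I_1,\ldots,I_k$ are discovered in the relative order $I_{\pi(1)},\ldots,I_{\pi(k)}$, all other intervals being ignored.

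\begin{theorem}\label{thm:u}
Let $\theta>0$, and for $n\in\theta+\mathbb N_0=\{\theta,\theta+1,\ldots\}$ put
\begin{equation}\label{r}
r(n):=\theta(\theta+1)\,\frac{\Gamma(n)\,\Gamma(n+1)}{\Gamma(n-\theta+1)\,\Gamma(n+\theta+2)} .
\end{equation}
\begin{enumerate}[(i).]
\item For all $k\ge0$,
\begin{equation}\label{moment}
u_k=\sum_{n\in\theta+\mathbb N_0}r(n)\Big(\frac\theta n\Big)^k .
\end{equation}
\item More precisely, for all $k\ge1$ and $\pi\in\mathfrak S_k$,
\begin{equation}\label{mixture}
p_\pi=\sum_{n\in\theta+\mathbb N_0}r(n)\Big(\frac\theta n\Big)^k q_\pi(n).
\end{equation}
\item If $\theta$ is an integer, then for all $k\ge1$,
\[
u_k=\theta^k\sum_{i=1}^{\theta+1}\rho_i\bigg(\frac{(-1)^{k-1}H_i}{i^k}+\sum_{j=2}^k\frac{(-1)^{k-j}\zeta(j)}{i^{k-j+1}}\bigg),
\]
where $\rho_i:=(-1)^{\theta-i}\,\theta(\theta+1)\,(\theta+i-1)!\big/\big(i!\,(i-1)!\,(\theta+1-i)!\big)$.
\end{enumerate}
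\end{theorem}

For $\theta=1$, formula \eqref{moment} is \eqref{DPT}. For every $\theta$, it shows that $(u_k)$ is a Hausdorff moment sequence, that $u_\infty=r(\theta)$, and that $u_k-u_\infty\sim r(\theta+1)(\theta/(\theta+1))^k$. The next result contains the conjecture as the case $\theta=\ell=1$.

\begin{theorem}\label{thm:C}
Let $\theta>0$ and $\ell\in\{1,2,\ldots\}$, and put $c_\ell:=(\theta)_{\ell+1}/(\ell-1)!$.
\begin{enumerate}[(i).]
\item For $0\le a,b<1$,
\begin{multline}\label{gf}
\sum_{0\le j\le k}\P(C_k^{\ell,\theta}=j)\,a^jb^{k-j}\\
=c_\ell\sum_{m=0}^\infty\frac{(1+\theta-\theta a)_m\,\Gamma(\theta+m+1)\,\Gamma(\ell+\theta-\theta a)}{m!\;\Gamma(\ell+2\theta-\theta a+m+1)\,(m+\theta-\theta b)} .
\end{multline}
\item $\P(C_k^{\ell,\theta}=k)=(\theta/(\theta+\ell))^k$. If $\theta$ is an integer and $0\le j<k$, then $\P(C_k^{\ell,\theta}=j)$ is a rational linear combination of $1$ and the $\zeta(i)$ with $2\le i\le\max(k-j,j+1)$.
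\item For $0\le j<k$,
\begin{align}
\P(C_k^{1,1}=j)&=\sum_{n=1}^\infty\frac{2}{n^{k-j}}\bigg(\frac1{(n+1)^{j+1}}-\frac1{(n+2)^{j+1}}\bigg)\label{C11}\\
&=(-1)^{k-j}\sum_{i=2}^k(2-2^{i-k})\bigg[(-1)^i\binom{k-i}{j}+\binom{k-i}{k-j-1}\bigg]\zeta(i)\notag\\
&\quad-(-1)^{k-j}\sum_{i=1}^{j+1}(2-2^{i-k}-2^{-k})\binom{k-i}{k-j-1}.\notag
\end{align}
\end{enumerate}
\end{theorem}

The terms $p_\pi$ involve the \emph{multiple zeta values}
\[
\zeta(s_1,\ldots,s_d):=\sum_{0<n_1<\cdots<n_d}\frac1{n_1^{s_1}\cdots n_d^{s_d}},
\]
where the $s_i$ are positive integers and $s_d\ge2$. The \emph{weight} of this value is $s_1+\cdots+s_d$. Let $\cZ_k$ be the $\Q$-vector space spanned by $1$ and the multiple zeta values of weight at most $k$.

\begin{theorem}\label{thm:span}
Let $\theta$ and $k$ be positive integers.
\begin{enumerate}[(i).]
\item Every event determined by the order in which $I_1,\ldots,I_k,I_{>k}$ are discovered has probability in $\cZ_k$. In particular, $\P(\Pi_1=n_1,\ldots,\Pi_j=n_j)\in\cZ_k$ whenever $n_1,\ldots,n_j\le k$.
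\item The $\Q$-vector space spanned by $(p_\pi,\ \pi\in\mathfrak S_k)$ is equal to $\cZ_k$.
\end{enumerate}
\end{theorem}

So no smaller space can replace $\cZ_k$ in $(i)$, and every multiple zeta value is a rational linear combination of these probabilities. For $k\le4$ the space $\cZ_k$ is spanned by $1,\zeta(2),\ldots,\zeta(k)$. For $k=5$, some term $p_\pi$ lies outside the span of $1,\zeta(2),\ldots,\zeta(5)$, unless $\zeta(2)\zeta(3)$ belongs to that span, which is believed to be false. For non-integer $\theta$ we make no claim about the arithmetic nature of these probabilities.

Finally, the moment representation \eqref{moment} does not extend to all stick-breaking schemes, but one of its consequences does.

\begin{proposition}\label{prop:general}
Let the $W_i$ in \eqref{stick} be i.i.d.\ with an arbitrary distribution on $(0,1)$. Then $u_k^2\le u_{k-1}u_{k+1}$ for all $k\ge1$, that is, $(u_k)$ is a Kaluza sequence. If the $W_i$ are constant, then $(u_k)$ is not a Hausdorff moment sequence.
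\end{proposition}

The proof of \eqref{DPT} in \cite{DPT} uses a record chain and the duality of multiple zeta values. We start instead from an integral formula for the discovery times. Several of the tools come from earlier work.
\begin{itemize}
\item The use of exponential clocks for size-biased orders is standard, see \cite{PT,Gnedin}. So is the scaling of GEM$(\theta)$ by an independent gamma variable.
\item Theorems \ref{thm:u} and \ref{thm:C} turn the nested series of \cite{DPT} into single series. They are close in spirit to Thomae's transformation of ${}_3F_2(1)$ \cite[Section 3.2]{Bailey}, to the sum formula of Granville \cite{Granville} and Zagier, and to its parametric forms due to Igarashi \cite{Igarashi}.
\item Section \ref{sec:polylog} adapts to power series the method of Brown \cite{Brown09}, who integrates multiple polylogarithms on $\mathfrak M_{0,n}$ one variable at a time. His general theorem bounds the weight of a period by the dimension of the integral, which here is $2k+2$. The bound $k$ comes from the double poles of our integrand.
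\item The last step in the proof of Theorem \ref{thm:span}$(ii)$ is Brown's theorem \cite{Brown12} that the values $\zeta(s_1,\ldots,s_d)$ with all $s_i\in\{2,3\}$ span the multiple zeta values.
\end{itemize}

\medskip
{\bf Organization of the paper:}
\begin{itemize}
\item Section \ref{sec:times} gives the joint density of the discovery times.
\item Section \ref{sec:proofs} deduces Theorems \ref{thm:u} and \ref{thm:C}.
\item Section \ref{sec:polylog} relates integrals with double poles to multiple polylogarithms.
\item Section \ref{sec:span} proves Theorem \ref{thm:span}.
\item Section \ref{sec:general} proves Proposition \ref{prop:general}.
\end{itemize}

\section{Discovery times in the GEM$(\theta)$ model}\label{sec:times}

Let $G$ be a gamma$(\theta)$ variable, independent of everything else, and let the sample points arrive at the times of a Poisson process of rate $G$. Fix $k,\ell\ge1$. Let $T_i$ be the time of the first arrival in $I_i$, and $T$ the time of the $\ell$-th arrival in $I_{>k}$. Put $V_i:=T_i/(1+T_i)$ and $V:=T/(1+T)$. On $(0,1)^2$ define
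\[
f_\ell(x,y):=c_\ell\,\frac{y^{\ell-1}(1-y)^\theta(1-x)^{\theta+\ell-1}}{(1-xy)^{\theta+\ell+1}} .
\]

\begin{lemma}\label{lem:density}
The function $f_\ell$ is a probability density. The density of $(V_1,\ldots,V_k,V)$ at $(\tau_1,\ldots,\tau_k,y)\in(0,1)^{k+1}$ is
\begin{equation}\label{density}
\theta^k\int_0^1f_\ell(x,y)\bigg(\int_{0<\sigma_1<\cdots<\sigma_k<x}\ \prod_{i=1}^k\frac{d\sigma_i}{(1-\sigma_i\tau_i)^2}\bigg)dx .
\end{equation}
\end{lemma}

\begin{proof}
Put $G_i:=G(1-R_i)$, $\xi_i:=G_{i-1}-G_i$ and $\xi:=G_k$. Given $G_0,\ldots,G_{i-1}$, the variable $G_i$ has density $\theta g^{\theta-1}/G_{i-1}^\theta$ on $(0,G_{i-1})$. So $(\xi_1,\ldots,\xi_k,\xi)$ has density
\[
\frac{\theta^k\,\xi^{\theta}e^{-G_0}}{\Gamma(\theta)\,G_0G_1\cdots G_k}
=\frac{\theta^k}{\Gamma(\theta)}\int_{0<s_1<\cdots<s_k<s}\xi^\theta e^{-(1+s)\xi}\prod_{i=1}^ke^{-(1+s_i)\xi_i}\,ds_1\cdots ds_k\,ds .
\]
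The equality holds because $\sum_is_i\xi_i+s\xi=s_1G_0+(s_2-s_1)G_1+\cdots+(s-s_k)G_k$. Given the $\xi$'s, the times $T_1,\ldots,T_k,T$ are independent, with densities $\xi_ie^{-\xi_it_i}$ and $\xi^\ell t^{\ell-1}e^{-\xi t}/(\ell-1)!$. Integrating out the $\xi$'s gives the density
\[
\theta^k\int_{0<s_1<\cdots<s_k<s}\frac{c_\ell\,t^{\ell-1}}{(1+s+t)^{\theta+\ell+1}}\prod_{i=1}^k\frac{1}{(1+s_i+t_i)^2}\,ds_1\cdots ds_k\,ds
\]
for $(T_1,\ldots,T_k,T)$. The first factor of the integrand has integral $1$ over $s,t>0$, by Dirichlet's formula. Now substitute $s=x/(1-x)$ and $t=y/(1-y)$, so that $1+s+t=(1-xy)/((1-x)(1-y))$. Pass from $(s_i,t_i)$ to $(\sigma_i,\tau_i)$ in the same way.
\end{proof}

We need two other forms of $f_\ell$. Put
\[
z:=1-xy,\qquad h:=\frac{1-y}{1-xy}.
\]
The map $(x,y)\mapsto(z,h)$ is a bijection of $(0,1)^2$, with
\[
y=1-hz,\qquad 1-x=\frac{z(1-h)}{1-hz},\qquad dx\,dy=\frac{z\,dz\,dh}{1-hz}.
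\]
Therefore
\begin{equation}\label{fzh}
f_\ell(x,y)\,dx\,dy=c_\ell\,z^{\theta-1}h^\theta(1-h)^{\theta+\ell-1}(1-hz)^{-\theta-1}\,dz\,dh .
\end{equation}
Also $\partial_yh=-(1-x)/(1-xy)^2$, so
\begin{equation}\label{fh}
f_1(x,y)=-\theta(1-x)^{\theta-1}\,\partial_y\big(h^{\theta+1}\big).
\end{equation}

For $\pi\in\mathfrak S_k$ and $x,y>0$ with $xy<1$, define
\begin{equation}\label{J}
J_\pi(xy):=\int_{\substack{0<\sigma_1<\cdots<\sigma_k<x\\0<\tau_{\pi(1)}<\cdots<\tau_{\pi(k)}<y}}\ \prod_{i=1}^k\frac{d\sigma_i\,d\tau_i}{(1-\sigma_i\tau_i)^2}.
\end{equation}
The scaling $(\sigma_i,\tau_i)\mapsto(c\sigma_i,\tau_i/c)$ shows that the integral depends only on the product $xy$. Note that $J_\pi$ does not depend on $\theta$.

\section{Proof of Theorems \ref{thm:u} and \ref{thm:C}}\label{sec:proofs}

For $n>0$ write
\[
\mu_n(F):=\int_0^1F(w)\,n(1-w)^{n-1}\,dw .
\]

\begin{proof}[Proof of Theorem \ref{thm:u}]
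Take $\ell=1$. By \eqref{fh}, $\int_0^1f_1(x,y)\,dy=\theta(1-x)^{\theta-1}$. So Lemma \ref{lem:density} gives
\begin{align}
q_\pi(\theta)&=\P(V_{\pi(1)}<\cdots<V_{\pi(k)})=\theta^k\mu_\theta(J_\pi),\label{qJ}\\
p_\pi&=\P(V_{\pi(1)}<\cdots<V_{\pi(k)}<V)=\theta^k\iint J_\pi(xy)f_1(x,y)\,dx\,dy .\notag
\end{align}
Expand $(1-hz)^{-\theta-1}$ in \eqref{fzh} and integrate over $h$. Under $f_1$, the variable $z$ has density
\[
\theta(\theta+1)\sum_{m\ge0}\frac{\Gamma(\theta+m+1)^2}{m!\,\Gamma(2\theta+m+2)}\,z^{\theta+m-1}=\sum_{n\in\theta+\mathbb N_0}r(n)\,nz^{n-1}.
\]
Hence $\sum_nr(n)=1$, and
\begin{equation}\label{pJ}
p_\pi=\theta^k\Lambda(J_\pi),\qquad\text{where }\Lambda(F):=\sum_{n\in\theta+\mathbb N_0}r(n)\,\mu_n(F).
\end{equation}
By \eqref{qJ} with $n$ in place of $\theta$, we have $\mu_n(J_\pi)=n^{-k}q_\pi(n)$. This proves $(ii)$. Part $(i)$ follows, since $\sum_\pi q_\pi(n)=1$.

If $\theta$ is an integer, then $r$ is the rational function
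\begin{equation}\label{rrat}
r(n)=\theta(\theta+1)\frac{(n-1)(n-2)\cdots(n-\theta+1)}{(n+1)(n+2)\cdots(n+\theta+1)}=\sum_{i=1}^{\theta+1}\frac{\rho_i}{n+i}.
\end{equation}
It vanishes at $n=1,\ldots,\theta-1$, so the sums in \eqref{moment} and \eqref{pJ} may be taken over all integers $n\ge1$. Part $(iii)$ now follows from the partial fraction evaluation
\[
\sum_{n\ge1}\frac1{n^k(n+i)}=\frac{(-1)^{k-1}H_i}{i^k}+\sum_{j=2}^k\frac{(-1)^{k-j}\zeta(j)}{i^{k-j+1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We have $C_k^{\ell,\theta}=\#\{i\le k:V_i>V\}$, which is symmetric in $V_1,\ldots,V_k$. To compute its law, we may therefore replace the simplex in \eqref{density} by the cube $(0,x)^k$ and divide by $k!$. The measure $(1-\sigma\tau)^{-2}d\sigma\,d\tau$ gives the rectangles $(0,x)\times(y,1)$ and $(0,x)\times(0,y)$ the respective masses
\[
L_0:=\log\frac{1-xy}{1-x}=\log\frac{1-hz}{1-h},\qquad L_1:=-\log(1-xy)=-\log z .
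\]
Thus
\[
\P(C_k^{\ell,\theta}=j)=\frac{\theta^k}{j!\,(k-j)!}\iint L_0^{\,j}L_1^{k-j}f_\ell(x,y)\,dx\,dy ,
\]
and this also holds for $k=0$. By \eqref{fzh}, the left side of \eqref{gf} equals
\[
c_\ell\int_0^1\!\!\int_0^1z^{\theta-\theta b-1}h^\theta(1-h)^{\ell+\theta-\theta a-1}(1-hz)^{-(1+\theta-\theta a)}\,dz\,dh .
\]
Expanding the last factor and integrating term by term proves $(i)$.

The event $\{C_k^{\ell,\theta}=k\}$ says that the first $\ell$ points all fall in $I_{>k}$. Its probability is $\E(1-R_k)^\ell=(\theta/(\theta+\ell))^k$.

Now let $\theta$ be an integer. With $n=m+\theta$, the right side of \eqref{gf} becomes
\begin{equation}\label{gfint}
c_\ell\,(1+\theta-\theta a)_{\ell-1}\sum_{n\ge\theta}\frac{n(n-1)\cdots(n-\theta+1)}{(n+1-\theta a)_{\ell+\theta}\,(n-\theta b)} .
\end{equation}
This series converges uniformly in a complex neighborhood of $a=b=0$, so coefficients may be extracted term by term. The coefficient of $a^jb^{k-j}$ has the form $\sum_{n\ge1}\phi(n)$ with $\phi\in\Q(n)$ and $\phi(n)=O(n^{-2})$. The function $\phi$ has a pole of order at most $k-j$ at $0$, poles of order at most $j+1$ at $-1,\ldots,-(\ell+\theta)$, and no other pole. In its partial fraction decomposition, the residues add up to zero, so the simple poles contribute a rational number. A term $(n+c)^{-i}$ with $i\ge2$ contributes $\zeta(i)$ plus a rational number. This proves $(ii)$.

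For $\theta=\ell=1$, the expression \eqref{gfint} is
\[
\sum_{n\ge1}\frac{2n}{n-b}\bigg(\frac1{n+1-a}-\frac1{n+2-a}\bigg),
\]
which gives \eqref{C11}. The second formula in $(iii)$ follows by summing, for $c=1$ and $c=2$, the decomposition
\[
\frac{(-1)^{k-j}}{n^{k-j}(n+c)^{j+1}}=\sum_{i=1}^kc^{\,i-k-1}\bigg[\binom{k-i}{j}\frac{(-1)^i}{n^i}+\binom{k-i}{k-j-1}\frac1{(n+c)^i}\bigg].\qedhere
\]
\end{proof}

\section{Double poles and multiple polylogarithms}\label{sec:polylog}

By a \emph{word} we mean a finite string $v$ of $0$'s and $1$'s that is empty or ends in $1$. Its length is $|v|$. The multiple polylogarithms are defined by $\Li_\emptyset:=1$ and
\[
\Li_{1v}(w):=\int_0^w\frac{\Li_v(t)}{1-t}\,dt,\qquad \Li_{0v}(w):=\int_0^w\frac{\Li_v(t)}{t}\,dt,
\]
with $v\ne\emptyset$ in the second formula. They have rational Taylor coefficients, and grow at most like a power of $|\log(1-w)|$ as $w\uparrow1$. If $v=0^{s_d-1}1\cdots0^{s_1-1}1$ begins with $0$, then $\zeta(v):=\Li_v(1)=\zeta(s_1,\ldots,s_d)$ has weight $|v|$. Let $\cL_n$ be the $\Q$-span of the $\Li_v$ with $|v|\le n$, and $\cL_{-1}:=\{0\}$.

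We shall integrate out the pairs $(\sigma_i,\tau_i)$ in \eqref{J} one at a time, and show that each pair raises the weight by at most one. Consider formal power series over $\Q$ in finitely many variables of two kinds, $\sigma_1,\sigma_2,\ldots$ and $\tau_1,\tau_2,\ldots$. Call the polynomials
\[
\sigma_i,\qquad\sigma_i-\sigma_j\ \ (i<j),\qquad\tau_i,\qquad\tau_i-\tau_j\ \ (i<j),\qquad1-\sigma_i\tau_j
\]
the \emph{factors}. Let $\cP_{-1}:=\{0\}$, and let $\cP_n$ be the space of power series $F$ such that
\begin{equation}\label{defP}
dF=\sum_{\lambda}F_\lambda\dl\lambda\qquad\text{with all }F_\lambda\in\cP_{n-1},
\end{equation}
where $\lambda$ runs over the factors. Then $\Q=\cP_0\subseteq\cP_1\subseteq\cdots$. The definition is symmetric in the two kinds of variables, so everything below also holds with the kinds exchanged.

Fix a variable $\sigma$ of the first kind. Its \emph{poles} are $0$ and the other variables $\sigma_i$, which we call \emph{finite} poles, together with the reciprocals $1/\tau_j$. Since $d\log(1-\sigma\tau_j)=d\log(\sigma-1/\tau_j)+d\log\tau_j$, condition \eqref{defP} is equivalent to
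\begin{equation}\label{dF}
dF=\sum_eF_e\dl(\sigma-e)+{\sum_\lambda}'F_\lambda\dl\lambda\qquad\text{with all }F_e,F_\lambda\in\cP_{n-1}.
\end{equation}
Here $e$ runs over the poles of $\sigma$, and $\sum'$ over the factors not involving $\sigma$. For distinct poles $c$ and $e$, the form $d\log(c-e)$ is an integer combination of the forms $d\log\lambda$ occurring in $\sum'$.

Note that $1/(\sigma-1/\tau_j)=-\tau_j/(1-\sigma\tau_j)$ is a power series. For any power series $K_e$,
\begin{equation}\label{termwise}
\text{if }\sum_e\frac{K_e}{\sigma-e}\text{ is a power series, then so is each of its terms.}
\end{equation}
Indeed, clearing denominators and setting $\sigma=e$ shows that $K_e|_{\sigma=e}=0$ for each finite pole $e$. In particular, each $F_e/(\sigma-e)$ in \eqref{dF} is a power series.

\begin{lemma}\label{lem:basic}
Let $F\in\cP_n$.
\begin{enumerate}[(i).]
\item If $c$ is a finite pole of $\sigma$, then $F|_{\sigma=c}\in\cP_n$, and
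\begin{equation}\label{restrict}
d(F|_{\sigma=c})=\sum_{e\ne c}F_e|_{\sigma=c}\dl(c-e)+{\sum_\lambda}'F_\lambda|_{\sigma=c}\dl\lambda .
\end{equation}
\item Each monomial of $F$ has the same total degree in the two kinds of variables. So it makes sense to set a variable equal to $1$.
\item If $F=F(x,y)$ involves just one variable of each kind, then $F(x,1)\in\cL_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part is proved by induction on $n$.

$(i)$ The term $e=c$ of \eqref{dF} is a power series times $d(\sigma-c)$, so it pulls back to zero on $\sigma=c$. This gives \eqref{restrict}, and hence the claim. Taking $c=0$ also shows that the representation \eqref{dF} need only involve the variables on which $F$ depends.

$(ii)$ The substitution $(\sigma_i,\tau_j)\mapsto(2\sigma_i,\tau_j/2)$ preserves each $d\log\lambda$, and each $F_\lambda$ by induction. So it preserves $dF$ and the constant term of $F$, and hence $F$.

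$(iii)$ We have $\frac{d}{dx}F(x,1)=F_0(x,1)/x-F_{1/y}(x,1)/(1-x)$. Both numerators are in $\cL_{n-1}$, and the first has no constant term.
\end{proof}

\begin{lemma}\label{lem:simple}
Let $F\in\cP_n$, and let $c$ be a pole of $\sigma$ such that $F/(\sigma-c)$ is a power series. Then
\[
\sS_cF:=\int_0^\sigma\frac{F}{\sigma-c}\,d\sigma\in\cP_{n+1}.
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=-1$ being trivial. For a series $K$, put $K^\circ:=K-K|_{\sigma=c}$ if $c$ is finite, and $K^\circ:=K$ otherwise. Then $\sS_cK^\circ$ is always defined. Let $\eta:=F\dl(\sigma-c)$. From \eqref{dF} and Arnold's identity
\[
d\log(\sigma-e)\wedge d\log(\sigma-c)=\big(d\log(\sigma-e)-d\log(\sigma-c)\big)\wedge d\log(e-c),
\]
we get
\begin{multline*}
d\eta=\sum_{e\ne c}F_e\dl(\sigma-e)\wedge d\log(e-c)\\
-d\log(\sigma-c)\wedge\bigg[\sum_{e\ne c}F_e\dl(e-c)+{\sum_\lambda}'F_\lambda\dl\lambda\bigg].
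\end{multline*}
If $c$ is finite, then $F|_{\sigma=c}=0$, so the bracket vanishes at $\sigma=c$ by \eqref{restrict}. In all cases we may therefore replace $F_e$ and $F_\lambda$ in the bracket by $F_e^\circ$ and $F_\lambda^\circ$.

Differentiation under the integral sign gives $d(\sS_cF)=\eta-\eta|_{\sigma=0}-\int_0^\sigma(\iota\,d\eta)\,d\sigma$, where $\iota$ is contraction with $\partial_\sigma$. That is,
\begin{multline*}
d(\sS_cF)=F\dl(\sigma-c)-F|_{\sigma=0}\dl c\\
+\sum_{e\ne c}\big(\sS_cF_e^\circ-\sS_eF_e\big)\dl(e-c)+{\sum_\lambda}'(\sS_cF_\lambda^\circ)\dl\lambda ,
\end{multline*}
where the second term is omitted if $c=0$. All the coefficients are in $\cP_n$, by Lemma \ref{lem:basic}$(i)$ and the induction hypothesis.
\end{proof}

\begin{lemma}\label{lem:double}
Let $F\in\cP_n$, and let $\sigma$ and $\tau$ be variables of the first and second kind. Then
\[
\mathsf DF:=\int_0^\sigma\!\!\int_0^\tau\frac{F}{(1-\sigma\tau)^2}\,d\tau\,d\sigma\in\cP_{n+1}.
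\]
\end{lemma}

\begin{proof}
We again use induction on $n$. Write $\partial_\tau F=\sum_eF_e/(\tau-e)$, where $e$ runs over the poles of $\tau$. One of these poles is $c:=1/\sigma$. Integrate by parts in $\tau$, using the primitive
\[
\frac1{\sigma(1-\sigma\tau)}=-\frac{c^2}{\tau-c}
\]
of $(1-\sigma\tau)^{-2}$. We have $c^2/(\tau-c)^2=(1-\sigma\tau)^{-2}$, and for $e\ne c$,
\[
\frac{c^2}{(\tau-c)(\tau-e)}=\frac1{\sigma(1-\sigma e)}\bigg(\frac1{\tau-c}-\frac1{\tau-e}\bigg).
\]
So, with the operators $\sS$ now acting in the variable $\tau$,
\[
\int_0^\tau\frac{F-F_c}{(1-\sigma\tau)^2}\,d\tau=\frac{F}{\sigma(1-\sigma\tau)}-\frac{F|_{\tau=0}}{\sigma}+\sum_{e\ne c}\frac{\sS_cF_e-\sS_eF_e}{\sigma(1-\sigma e)} .
\]
The numerators on the right are in $\cP_n$ by Lemmas \ref{lem:basic} and \ref{lem:simple}. If $e=\tau$, or if $e\notin\{0,c\}$ is a pole of $\tau$, then $1/e$ is a pole of $\sigma$ and
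\[
\frac1{\sigma(1-\sigma e)}=\frac1\sigma-\frac1{\sigma-1/e}.
\]
Hence the right side has the form $\sum_{e'}K_{e'}/(\sigma-e')$, with $K_{e'}\in\cP_n$ and $e'$ running over the poles of $\sigma$. It is a power series, because the left side is. By \eqref{termwise} and Lemma \ref{lem:simple}, $\mathsf D(F-F_c)\in\cP_{n+1}$. Finally, $\mathsf DF_c\in\cP_n$ by induction.
\end{proof}

Let $\cO$ be one of the $(k+1)!$ orderings of $\tau_1,\ldots,\tau_k,y$. For $0<x<1$ and $0<y<y_*\le1$, let $J_\cO(x,y,y_*)$ be the integral of $\prod_i(1-\sigma_i\tau_i)^{-2}$ over the region where $0<\sigma_1<\cdots<\sigma_k<x$, all $\tau_i\in(0,y_*)$, and $\tau_1,\ldots,\tau_k,y$ are in the order $\cO$. Expanding the integrand shows that $J_\cO$ is the sum of a power series. We regard $x$ as a variable of the first kind, and $y,y_*$ as variables of the second kind.

\begin{corollary}\label{cor:J}
$J_\cO\in\cP_k$ for every ordering $\cO$.
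\end{corollary}

\begin{proof}
For $i=1,\ldots,k$ in turn, integrate $\sigma_i$ from $0$ to $\sigma_{i+1}$, where $\sigma_{k+1}:=x$, and integrate $\tau_i$ between its two neighbors among $0,\tau_{i+1},\ldots,\tau_k,y,y_*$. Each step is an application of $\mathsf D$ followed by substitutions. By Lemmas \ref{lem:double} and \ref{lem:basic}$(i)$, it maps $\cP_{i-1}$ to $\cP_i$.
\end{proof}

\section{Proof of Theorem \ref{thm:span}}\label{sec:span}

Throughout this section $\theta$ is a positive integer and $\ell=1$.

\subsection{The upper bound}
It remains to integrate over $y$ and $x$, and we must show that this does not raise the weight. Recall that $h=(1-y)/(1-xy)$. For $F(x,y,y_*)\in\cP_m$ and an integer $n\ge1$, define the power series in $x$
\[
M_n(F):=-\int_0^1F(x,y,1)\,\partial_y(h^n)\,dy .
\]
This makes sense because the integrand lies in $\Q[y][[x]]$, by Lemma \ref{lem:basic}$(ii)$.

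\begin{lemma}\label{lem:y}
$M_n(F)\in\cL_m+x^{-n}\cL_m+\Q[x^{-1}]\,\cL_{m-1}$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$, $M_n(F)=F\in\Q$. Let $m\ge1$. The poles of $y$ are $0$, $y_*$ and $1/x$. Set $y_*=1$ and $\kappa:=1/(y-1/x)$. Since $1-h=y(1-x)/(1-xy)$ and $1-xh=(1-x)/(1-xy)$,
\[
\frac{\partial_yh}{h}=\frac1{y-1}-\kappa,\qquad\frac{\partial_yh}{h-1}=\frac1y-\kappa,\qquad\frac{\partial_yh}{h-1/x}=-\kappa .
\]
Consequently
\[
\partial_yF=\frac{F_0}y+\frac{F_{y_*}}{y-1}+\kappa F_{1/x}=\sum_{a\in\{0,1,1/x\}}F^{(a)}\frac{\partial_yh}{h-a},
\]
where $F^{(0)}:=F_{y_*}$, $F^{(1)}:=F_0$ and $F^{(1/x)}:=-F_0-F_{y_*}-F_{1/x}$ come from elements of $\cP_{m-1}$. Each integral
\[
K_a:=\int_0^1F^{(a)}\frac{\partial_yh}{h-a}\,dy
\]
lies in $\cL_m$, by Lemma \ref{lem:simple} and Lemma \ref{lem:basic}. So does $F(x,0,1)$.

Now $h=1$ at $y=0$, $h=0$ at $y=1$, and $h^n=a^n+(h-a)\sum_{j=1}^na^{n-j}h^{j-1}$. Integration by parts gives
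\[
M_n(F)=F(x,0,1)+K_1+x^{-n}K_{1/x}-\sum_a\sum_{j=1}^n\frac{a^{n-j}}{j}\,M_j\big(F^{(a)}\big),
\]
with $0^0:=1$. By induction, the last sum lies in $\Q[x^{-1}]\,\cL_{m-1}$.
\end{proof}

If $g$ is a linear combination of functions $x^j\Li_v(x)$ with $j\in\mathbb Z$, let $g_-$ be its polar part at $0$, and put $\mathcal I(g):=\int_0^1(g-g_-)\,dx$. This is a linear functional.

\begin{lemma}\label{lem:x}
$\mathcal I(x^j\Li_v)\in\cZ_{|v|}$ if $j\ne-1$, and $\mathcal I(x^{-1}\Li_v)\in\cZ_{|v|+1}$.
\end{lemma}

\begin{proof}
For $v=\emptyset$ these numbers are rational. Let $v\ne\emptyset$, and let $v'$ be $v$ without its first letter. We have $\mathcal I(x^{-1}\Li_v)=\zeta(0v)$. For $j\ne-1$, put $g:=(x^{j+1}-1)\Li_v/(j+1)$. Both $(x^{j+1}-1)/x$ and $(x^{j+1}-1)/(1-x)$ are Laurent polynomials, so
\[
g'=x^j\Li_v+\phi\,\Li_{v'}\qquad\text{with }\phi\in\Q[x,x^{-1}].
\]
The function $g$ has rational Laurent coefficients and tends to $0$ at $1$, so $\mathcal I(g')$ is rational. By induction on the length, $\mathcal I(\phi\,\Li_{v'})\in\cZ_{|v|}$.
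\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:span}$(i)$]
It is enough to consider the event that $V_1,\ldots,V_k,V$ are in a given order $\cO$. By Lemma \ref{lem:density} and \eqref{fh}, its probability is
\[
\theta^{k+1}\int_0^1(1-x)^{\theta-1}M_{\theta+1}(J_\cO)\,dx .
\]
By Corollary \ref{cor:J} and Lemma \ref{lem:y}, the integrand equals $\sum_{|v|\le k}\phi_v\Li_v$ with $\phi_v\in\Q[x,x^{-1}]$. Moreover, if $|v|=k$, then $\phi_v$ is a linear combination of
\[
(1-x)^{\theta-1}\qquad\text{and}\qquad x^{-\theta-1}(1-x)^{\theta-1}.
\]
Neither has a term in $x^{-1}$. The integrand has no pole at $0$, so its integral is its image under $\mathcal I$. By Lemma \ref{lem:x}, this lies in $\cZ_k$.
\end{proof}

\subsection{The lower bound}
Let $\mathcal J_k$ be the $\Q$-span of $1$ and the functions $J_\pi$ with $\pi\in\mathfrak S_1\cup\cdots\cup\mathfrak S_k$.

\begin{lemma}\label{lem:generate}
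If the word $v$ does not contain $00$, then $\Li_v\in\mathcal J_{|v|}$.
\end{lemma}

\begin{proof}
For $\pi\in\mathfrak S_k$ define two elements of $\mathfrak S_{k+1}$ by
\[
\pi^+:=(\pi(1),\ldots,\pi(k),k+1),\qquad\pi^-:=(k+1,\pi(1),\ldots,\pi(k)).
\]
Compute $J_{\pi^\pm}(w)$ from \eqref{J} with $x=w$ and $y=1$, first holding $(\sigma_{k+1},\tau_{k+1})=(\sigma,\tau)$ fixed. For $\pi^+$, the integral over the other variables is $J_\pi(\sigma\tau)$. For $\pi^-$, the other pairs lie in $(0,\sigma)\times(\tau,1)$. The map $(\sigma_i,\tau_i)\mapsto(\sigma_i/(1-\sigma_i\tau),\tau_i-\tau)$ preserves both orders and the measure $(1-\sigma_i\tau_i)^{-2}d\sigma_i\,d\tau_i$. So that integral is $J_\pi(\sigma(1-\tau)/(1-\sigma\tau))$.

Changing the variable $\tau$ to the argument of $J_\pi$ gives $J_{\pi^+}=\sA J_\pi$ and $J_{\pi^-}=\sB J_\pi$, where
\[
\sA F(w):=\int_0^w\frac{d\sigma}{\sigma}\int_0^\sigma\frac{F(t)\,dt}{(1-t)^2},\qquad
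\sB F(w):=\int_0^w\frac{d\sigma}{\sigma(1-\sigma)}\int_0^\sigma F(t)\,dt .
\]
Also $\sA1=\sB1=\Li_1=J_{(1)}$. Hence $\sA$ and $\sB$ map $\mathcal J_k$ into $\mathcal J_{k+1}$.

Integrate by parts in the inner integrals, using the primitives $t-1$, $t$ and $t/(1-t)$ respectively. This gives
\begin{equation}\label{AB}
\begin{aligned}
\Li_{01v}&=\sB\Li_v-\sB\Li_{1v},\\
\Li_{10v}&=\sB\Li_v+\sB\Li_{0v}\qquad(v\ne\emptyset),\\
\Li_{11v}&=\sA\Li_v+\sA\Li_{1v}-\Li_{01v}.
\end{aligned}
\end{equation}
A word of length at least $2$ that avoids $00$ begins with $01$, $10$ or $11$, and its suffixes also avoid $00$. The lemma follows by induction on the length.
\end{proof}

Recall the functional $\Lambda$ from \eqref{pJ}.

\begin{lemma}\label{lem:top}
For every word $v$, we have $\Lambda(\Li_{01v})-(-1)^\theta\zeta(01v)\in\cZ_{|v|+1}$.
\end{lemma}

\begin{proof}
Write $\mu_n(v):=\mu_n(\Li_v)$ for integers $n\ge1$, so $\mu_n(\emptyset)=1$. For $v\ne\emptyset$, we have $\mu_n(v)=\int_0^1\Li_v'(w)(1-w)^n\,dw$. Since $(1-w)^n/w=\sum_{m>n}(1-w)^{m-1}$,
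\begin{equation}\label{murec}
\mu_n(1v)=\frac{\mu_n(v)}n,\qquad\mu_n(0v)=\sum_{m>n}\frac{\mu_m(v)}m,\qquad\zeta(0v)=\sum_{m\ge1}\frac{\mu_m(v)}m ,
\end{equation}
with $v\ne\emptyset$ in the last two formulas. In particular, $\zeta(01v)=\sum_{m\ge1}\mu_m(v)/m^2$ for every word $v$.

We first claim that for all $i\ge1$,
\[
\varepsilon_i(v):=\sum_{m\ge1}\frac{\mu_m(v)}{m(m+i)}\in\cZ_{|v|+1}.
\]
Indeed $\varepsilon_i(\emptyset)=H_i/i$. From \eqref{murec} and $\sum_{n=1}^{m-1}\frac{i}{n(n+i)}=H_i-\sum_{j=0}^{i-1}\frac1{m+j}$, we get
\[
i\,\varepsilon_i(1v)=\zeta(01v)-\varepsilon_i(v),\qquad
i\,\varepsilon_i(0v)=H_i\,\zeta(0v)-\zeta(01v)-\sum_{j=1}^{i-1}\varepsilon_j(v).
\]
The claim follows by induction on the length.

By \eqref{rrat}, $\sum_i\rho_i=0$ and $\sum_i\rho_i/i=r(0)=(-1)^{\theta-1}$. Therefore
\[
\sum_{n=1}^{m-1}r(n)=\sum_{i=1}^{\theta+1}\rho_i\bigg(\sum_{j=1}^{i-1}\frac1{m+j}-H_i\bigg)=(-1)^\theta-\sum_{i=1}^{\theta+1}\rho_i\sum_{j=1}^{i-1}\frac{m}{j(m+j)} .
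\]
Using \eqref{murec} once more,
\[
\Lambda(\Li_{01v})=\sum_{m\ge1}\frac{\mu_m(v)}{m^2}\sum_{n=1}^{m-1}r(n)=(-1)^\theta\zeta(01v)-\sum_{i=1}^{\theta+1}\rho_i\sum_{j=1}^{i-1}\frac{\varepsilon_j(v)}j .\qedhere
\]
\end{proof}

We use two published results.
\begin{itemize}
\item \emph{Duality} \cite[Section 9]{Zagier}: if $v$ begins with $0$, then $\zeta(v)=\zeta(v^\dagger)$, where $v^\dagger$ is obtained by reversing $v$ and exchanging $0$ and $1$.
\item \emph{Brown's theorem} \cite{Brown12}: every multiple zeta value of weight $k$ is a rational linear combination of values $\zeta(s_1,\ldots,s_d)$ of weight $k$ with all $s_i\in\{2,3\}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:span}$(ii)$]
Let $\mathcal V_k$ be the span of $(p_\pi,\ \pi\in\mathfrak S_k)$. By part $(i)$, $\mathcal V_k\subseteq\cZ_k$. Also $\mathcal V_1=\Q=\cZ_1$. In formula \eqref{ppi} for $\pi^+$, the last factor is $W_{k+1}$, which is independent of the others. So $p_{\pi^+}=p_\pi/(1+\theta)$, and the spaces $\mathcal V_k$ are increasing. By \eqref{pJ}, it follows that $\mathcal V_k=\Lambda(\mathcal J_k)$.

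Let $k\ge2$, and suppose that $\mathcal V_{k-1}=\cZ_{k-1}$. By Lemmas \ref{lem:generate} and \ref{lem:top}, $\mathcal V_k$ contains $\zeta(v)$ for every word $v$ of length $k$ that begins with $01$ and avoids $00$. These words include all concatenations of the blocks $01$ and $011$ of total length $k$. Their duals are all concatenations of $01$ and $001$ of length $k$, which encode the indices with every $s_i\in\{2,3\}$. By duality and Brown's theorem, $\mathcal V_k$ contains every multiple zeta value of weight $k$. Thus $\mathcal V_k=\cZ_k$.
\end{proof}

{\bf Example.} The relations \eqref{AB} give $J_{(2,1)}=\Li_1-\Li_{01}$ and $J_{(3,2,1)}=2\Li_1-2\Li_{01}-\Li_{101}$. By \eqref{pJ} and \eqref{murec},
\[
p_{(2,1)}\eqone\zeta(2)-\tfrac32,\qquad p_{(3,2,1)}\eqone\zeta(3)+\tfrac12\zeta(2)-2 .
\]

\section{Other stick-breaking schemes}\label{sec:general}

Let the $W_i$ now be i.i.d.\ copies of an arbitrary random variable $W$ with values in $(0,1)$. By \cite[Lemma 7.1]{PT}, see also \cite[Lemma 2.1]{DPT}, we have $u_k=\P(A_k)$ for $A_k:=\{\widehat Q_0<\cdots<\widehat Q_k\}$. Here $(\widehat Q_k)$ is the nondecreasing Markov chain with $\widehat Q_0=1$ and transition probabilities
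\[
\widehat q(m,n)=\binom{n-1}{m-1}\E\,W^{n-m}(1-W)^m\qquad(m\le n).
\]

\begin{proof}[Proof of Proposition \ref{prop:general}]
The probability $\varphi(m):=1-\E(1-W)^m$ of leaving state $m$ is increasing in $m$. By the Markov property and the Cauchy--Schwarz inequality,
\[
u_{k+1}=\E\big[\varphi(\widehat Q_k);A_k\big]\ge\E\big[\varphi(\widehat Q_{k-1});A_k\big]=\E\big[\varphi(\widehat Q_{k-1})^2;A_{k-1}\big]\ge\frac{u_k^2}{u_{k-1}} .
\]

Now let $W=1-\beta$ be constant; this is the geometric model studied in \cite{PT,Cristali}. Put $b_i:=(1-\beta)\beta^{-i}$. If points arrive at rate $\beta^{-k}$, then $I_{>k}$ is discovered at rate $1$ and $I_{k+1-i}$ at rate $b_i$. Hence $u_k=\int_0^\infty e^{-t}\prod_{i=1}^k(1-e^{-b_it})\,dt$, and
\[
0<u_k-u_{k+1}\le\int_0^\infty e^{-b_{k+1}t}\prod_{i=1}^k(b_it)\,dt=\frac{k!\,\beta^{k(k+1)/2}}{b_{k+1}} .
\]
This bound decays faster than any exponential. Suppose that $u_k=\int t^k\,\nu(dt)$ for a measure $\nu$ on $[0,1]$. Then $u_1>u_2$ forces $\nu((0,1))>0$. So $u_k-u_{k+1}=\int t^k(1-t)\,\nu(dt)$ is at least $c\,\delta^k$ for some $c,\delta>0$, which is a contradiction.
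\end{proof}

\end{document}
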